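\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
    \setlist{itemsep=0mm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\tup}[1]{\langle #1 \rangle}
\newcommand{\would}{\mathbin{>}}
\newcommand{\nec}{\mathop{\Box}}
\newcommand{\pos}{\mathop{\Diamond}}
\newcommand{\then}{\mathbin{\rightarrow}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\WS}{\mathcal{WS}}
\newcommand{\Log}{\mathsf{L}}
\newcommand{\Ax}{\mathrm{AX}}
\newcommand{\Up}{\mathit{Up}}
\newcommand{\Mach}{\mathbb{M}}

\title{Stalnaker's Logical Problem of Conditionals is $\Pi^1_2$-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    Kocurek, Walsh, and Weiss showed that the first-order logic of Stalnaker's selection function semantics is not arithmetical and asked for its exact complexity.
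    We prove that it is $\Pi^1_2$-complete, so that even effective $\omega$-rules cannot axiomatize it.
    The lower bound holds for sentences with one monadic predicate, two variables, and no conditional or quantifier inside a conditional.
    It also holds for Lewis's semantics with the Limit Assumption.
    We then show that the result is sharp in two respects.
    The logic becomes recursively axiomatizable if each conditional is allowed at most one free variable, and decidable if only one variable is used.
    And of the thirty-two logics obtained by keeping some of Stalnaker's five constraints, the four that keep Success, Uniformity, and Uniqueness are $\Pi^1_2$-complete, while all the others are recursively axiomatizable.

    \bigskip\noindent\textbf{Keywords.} Analytical hierarchy; Conditionals; Monodic fragment; Quantifiers; Selection functions; Two-variable fragment.
\end{abstract}

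\section{The Complexity of the Logical Problem of Conditionals}
\label{sec:intro}

What \citet[p.~98]{Stalnaker1968} calls the \emph{logical problem of conditionals} is to describe the formal properties of the operation on propositions that `if\dots then' expresses.
His proposal was to analyze this operation by a selection function, which takes a proposition and a world to the closest world at which the proposition is true.
For the sentential language, the resulting logic is the familiar system $\mathsf{C2}$.
For the first-order language, \citet{StalnakerThomason1970} gave a system $\mathsf{CQ}$ and proved it complete, but relative to selection functions defined on formulas.

Two recent papers show how much depends on that qualification.
\citet{KWWa} proved that $\mathsf{CQ}$ is not the logic of any class of frames whose selection functions are defined on all sets of worlds.
\citet{KWWb}, adapting a method of \citet{Cresswell1997}, then reduced true first-order arithmetic to the logic of Stalnaker's frames.
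That logic is therefore not recursively axiomatizable, and not even arithmetical.
To our knowledge this is the best lower bound known.
Their reduction uses one monadic and two ternary predicates, and they leave three questions open.
What is the exact complexity of the logic?
Which natural fragments of it are axiomatizable?
And what happens when constraints on the selection function are dropped?

In this paper, we prove that the logic is $\Pi^1_2$-complete, and that a very small fragment of it already is: one monadic predicate and two variables suffice, with conditionals applied only to truth-functional compounds of atoms (Theorem~\ref{thm:main}).
True arithmetic is hyperarithmetical, so the earlier bound left room for an axiomatization by means of an $\omega$-rule.
The present one does not.
We also show that adding constraints on frames cannot restore recursive axiomatizability unless the constraints impose a finite bound on size (Theorem~\ref{thm:unbounded}).
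On the second question, we prove that the \emph{monodic} fragment, in which no conditional has two free variables, is recursively axiomatizable (Theorem~\ref{thm:monodic}).
This settles the status of every fragment specified by its predicates, number of variables, and depth of nesting.
On the third, we determine the complexity of the logic for every subset of Stalnaker's constraints (Theorem~\ref{thm:constraints}).

Several of our tools come from elsewhere.
It is folklore that first-order reasoning about a well-order leads to the class $\Pi^1_2$, and our upper bound is a standard L\"owenheim--Skolem argument.
The main work lies in reaching that bound with so few resources.
The formula by which we compare individuals is essentially that of \citet{KWWb}, and the use of $\pos(F(x)\wedge F(y))$ as a binary relation goes back to \citet{Kripke1962}.
The closest results for restricted languages concern modal logic: see \citet{KKZ2005} for two variables and \citet{RybakovShkatov2019} for two variables and one monadic predicate.\footnote{Nearest in spirit is \citet{RybakovShkatov2021}, where the modal logic of $\tup{\mathbb{N},\leq}$ is shown to be $\Pi^1_1$-hard with two variables, one monadic predicate, and one sentence letter. See \citet{RybakovSerova2023} for Noetherian orders. In conditional logic, \citet{FHK2000} axiomatize a first-order plausibility semantics and observe that other standard semantics, including well-founded preference orders, validate additional principles.}
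Our treatment of monodic formulas adapts the quasimodel method of \citet{WolterZakharyaschev2001}.

We proceed as follows.
Section~\ref{sec:sem} reviews the semantics and represents selection functions by well-orders.
Section~\ref{sec:main} proves the main theorem.
Section~\ref{sec:frag} treats fragments, and Section~\ref{sec:drop} treats weaker constraints.
Section~\ref{sec:conc} discusses what the results show and what remains open.

\section{Selection Function Semantics}
\label{sec:sem}

We use the framework of \citet{KWWb}.
The language $\mathcal{L}$ has countably many variables and countably many predicates of each arity, but no identity symbol.
Its formulas are given by:
\[
    \phi ::= P(x_1,\dots,x_n) \mid \neg\phi \mid (\phi\then\phi) \mid (\phi\would\phi) \mid \forall x\phi.
\]
The remaining classical operators are abbreviations.
We write $\nec\phi$ for $\neg\phi\would\phi$ and $\pos\phi$ for $\neg(\phi\would\neg\phi)$.

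\begin{definition}
    A \emph{frame} is a tuple $\mathcal{F}=\tup{W,R,f,D,d}$, where $W$ and $D$ are nonempty sets, $R\subseteq W\times W$, $d\colon W\to\mathcal{P}(D)$, and $f\colon\mathcal{P}(W)\times W\to\mathcal{P}(W)$ satisfies $f(P,w)\subseteq R(w)=\{v\mid wRv\}$.
    It has \emph{constant domains} if $d(w)=D$ for all $w$.
    A \emph{model} $\mathcal{M}$ on $\mathcal{F}$ adds a set $I(P,w)\subseteq D^n$ for each $n$-place predicate $P$ and each $w\in W$.
\end{definition}

\begin{definition}
    Let $g$ map the variables into $D$, and let $[\phi]^g=\{w\mid\mathcal{M},w,g\Vdash\phi\}$.
    The clauses for $\neg$ and $\then$ are classical, and:
    \begin{itemize}
        \item $\mathcal{M},w,g\Vdash P(x_1,\dots,x_n)$ iff $\tup{g(x_1),\dots,g(x_n)}\in I(P,w)$;
        \item $\mathcal{M},w,g\Vdash\forall x\phi$ iff $\mathcal{M},w,g^x_a\Vdash\phi$ for all $a\in d(w)$;
        \item $\mathcal{M},w,g\Vdash\phi\would\psi$ iff $f([\phi]^g,w)\subseteq[\psi]^g$.
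    \end{itemize}
    For a class of frames $\mathcal{C}$, the logic $\Log(\mathcal{C})$ consists of the formulas true at all worlds, under all assignments, in all models on frames in $\mathcal{C}$.
\end{definition}

\begin{definition}
\label{def:constraints}
    Consider the following constraints, for all $P,Q\subseteq W$ and $w\in W$:
    \begin{enumerate}
        \item $f(P,w)\subseteq P$ \hfill (Success)
        \item If $w\in P$, then $w\in f(P,w)$ \hfill (Weak Centering)
        \item If $f(P,w)=\varnothing$, then $P\cap R(w)=\varnothing$ \hfill (LA)
        \item If $f(P,w)\subseteq Q$ and $f(Q,w)\subseteq P$, then $f(P,w)=f(Q,w)$ \hfill (Uniformity)
        \item $|f(P,w)|\leq 1$ \hfill (Uniqueness)
        \item $f(P\cup Q,w)\subseteq f(P,w)\cup f(Q,w)$ \hfill (Or)
    \end{enumerate}
    A frame is \emph{Stalnakerian} if it satisfies 1--5, \emph{weakly Stalnakerian} if it satisfies 1, 2, 4, and 5, and \emph{preferential} if it satisfies 1, 4, and 6.
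    The first two classes are denoted by $\St$ and $\WS$.
\end{definition}

The preferential constraints correspond to the rules of the system $\mathbf{P}$ of \citet{KLM1990}.
We work with them because our lower bound needs nothing stronger.
Let $R_f(w)=\bigcup_{P\subseteq W}f(P,w)$.
When $w$ is fixed, we write $f(P)$ for $f(P,w)$.

\begin{lemma}\label{lem:basic}
    Fix a world $w$ of a frame satisfying Success and Uniformity.
    \begin{enumerate}[label=(\alph*)]
        \item If $f(P)\subseteq Q\subseteq P$, then $f(Q)=f(P)$.
        \item Uniqueness implies Or. In particular, weakly Stalnakerian frames are preferential.
        \item Given Or, $Q\subseteq P$ implies $f(P)\cap Q\subseteq f(Q)$.
        \item Given Or, $f(P)=f(P\cap R_f(w))$, and this set is empty iff $P\cap R_f(w)$ is.
    \end{enumerate}
\end{lemma}

\begin{proof}
    (a) We have $f(Q)\subseteq Q\subseteq P$ and $f(P)\subseteq Q$, so Uniformity applies.

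    (b) By Success and Uniqueness, $f(P\cup Q)$ is included in $P$ or in $Q$. By (a), it equals $f(P)$ or $f(Q)$.

    (c) By Or and Success, $f(P)\subseteq f(Q)\cup f(P\setminus Q)\subseteq f(Q)\cup(P\setminus Q)$.

    (d) The equation follows from (a), and $f(\varnothing)=\varnothing$ by Success.
    Now let $v\in P\cap R_f(w)$.
    Then $v\in f(Q)\subseteq Q$ for some $Q$, so $v\in f(\{v\})$ by (c).
    If $f(P)$ were empty, (a) would make $f(\{v\})$ empty too.
\end{proof}

Say that a nonempty set $J$ of well-orders of a set $U\subseteq R(w)$ \emph{generates $f$ at $w$} if, for all $P\subseteq W$,
\[
    f(P,w)=\begin{cases}
        \{\min_{\prec}(P\cap U)\mid{\prec}\in J\} & \text{if } P\cap U\neq\varnothing,\\
        \varnothing & \text{otherwise.}
    \end{cases}
\]
In that case $U=R_f(w)$.
The next lemma is a form of the decomposition theorem of \citet{AizermanMalishevski1981}; for infinite sets, see \citet[Section~3.1]{DanilovKoshevoy2021}.
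We include a proof.

\begin{lemma}\label{lem:rep}
    A frame is preferential iff at each world $w$, some set $J_w$ of well-orders generates $f$.
    In that case:
    \begin{itemize}
        \item Weak Centering holds iff each $w$ is the least element of some order in $J_w$;
        \item LA holds iff $R_f=R$;
        \item Uniqueness holds iff each $J_w$ has just one member.
    \end{itemize}
\end{lemma}

\begin{proof}
    Suppose the frame is preferential.
    Fix $w$ and let $U=R_f(w)$.
    List $U$ by transfinite recursion, choosing at each stage a member of $f(Y)$, where $Y$ is the set of members of $U$ not yet listed.
    By Success and Lemma~\ref{lem:basic}(d), this can be continued until $U$ is exhausted, whatever choices are made.
    Let $J_w$ be the set of well-orders obtainable in this way.

    By Lemma~\ref{lem:basic}(d), it suffices to check the displayed equation for nonempty $P\subseteq U$.
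    If $v$ is the first member of $P$ in one of our lists, then $v$ was chosen from $f(Y)$ for some $Y\supseteq P$.
    So $v\in f(P)$ by Lemma~\ref{lem:basic}(c).
    Conversely, let $v\in f(P)$, and make choices outside $P$ for as long as possible.
    We reach a stage at which $f(Y)\subseteq P\subseteq Y$.
    There $f(Y)=f(P)$ by Lemma~\ref{lem:basic}(a), so we may choose $v$.
    In any completion of this list, $v$ is the first member of $P$.

    Now suppose that $J_w$ generates $f$ at $w$.
    Success and Or are immediate.
    Let $f(P)\subseteq Q$ and $f(Q)\subseteq P$.
    Then $P$ meets $U$ iff $Q$ does.
    If both do, then in each order the first member of either set belongs to the other, so the two first members coincide.
    Thus Uniformity holds.

    The three equivalences follow from the displayed equation, applied to $W$, to singletons, and to pairs, respectively.
\end{proof}

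\section{The Exact Complexity}
\label{sec:main}

Hardness and completeness refer to many-one reductions.
Fix a monadic predicate $F$.

\begin{definition}
    $\mathcal{L}_0$ is the set of sentences whose only predicate is $F$, whose only variables are $x$ and $y$, and in which the antecedent and consequent of every conditional are truth-functional compounds of $F(x)$ and $F(y)$.
\end{definition}

\subsection{The upper bound}

Call a class \emph{standard} if it consists of all preferential frames satisfying some fixed selection (possibly empty) of the following: Weak Centering, LA, Uniqueness, constant domains, $R=W\times W$.
By Lemma~\ref{lem:basic}(b), $\St$ and $\WS$ are standard.

\begin{lemma}\label{lem:upper}
    If $\mathcal{C}$ is standard, then $\Log(\mathcal{C})$ is $\Pi^1_2$.
\end{lemma}

\begin{proof}
    Fix $\phi$.
    Consider classical structures with three nonempty sorts $W$, $D$, and $J$.
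    They carry relations for $R$, for $d$, and for the predicates of $\phi$ (with an added world argument), as well as relations $v\in U_w$ and $u\prec_{w,j}v$, where $j\in J$.
    Call such a structure \emph{good} if $U_w\subseteq R(w)$ and $\prec_{w,j}$ well-orders $U_w$ for all $w$ and $j$.
    By Lemma~\ref{lem:rep}, each good structure determines a preferential model, and each preferential model is so determined.
    By the same lemma, membership in $\mathcal{C}$ is expressed by a first-order sentence.

    Truth at a world is also first-order.
    The translation $\psi^\circ(w)$ is the usual one for atoms, connectives, and quantifiers, and $(\psi\would\chi)^\circ(w)$ is
    \[
        \forall j\,\forall v\in U_w\,\bigl((\psi^\circ(v)\wedge\neg\exists u(u\prec_{w,j}v\wedge\psi^\circ(u)))\then\chi^\circ(v)\bigr).
    \]
    So we can compute from $\phi$ a first-order sentence that has a good model iff $\phi\notin\Log(\mathcal{C})$.

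    Substructures of good structures are good.
    By the downward L\"owenheim--Skolem theorem, the sentence has a good model iff it has a countable one.
    For countable structures coded by subsets of $\omega$, satisfaction is $\Delta^1_1$ and goodness is $\Pi^1_1$.
    Hence the complement of $\Log(\mathcal{C})$ is $\Sigma^1_2$.
\end{proof}

\subsection{Machines}

For the lower bound we use nondeterministic counter machines that print pairs of numbers.

\begin{definition}
    A \emph{machine} has registers $1,\dots,k$ (with $k\geq2$), finitely many states, an initial state $q_0$, a set of output states, and finitely many \emph{transitions} $\tau=\tup{q,\zeta,\delta,q'}$.
    Here $q$ and $q'$ are states, called the source and target of $\tau$; $\zeta\subseteq\{1,\dots,k\}$; and $\delta\in\{-1,0,1\}^k$, with $\delta_r\geq0$ for $r\in\zeta$.
    We call $\tau$ \emph{initial} if $q=q_0$ and $\zeta=\{1,\dots,k\}$, and we say that $\tau'$ \emph{follows} $\tau$ if the source of $\tau'$ is the target of $\tau$.

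    A \emph{computation} of length $\lambda$, where $1\leq\lambda\leq\omega$, is a sequence of transitions $\tau_i=\tup{q_i,\zeta_i,\delta_i,q_i'}$ and vectors $\tup{n_{i,1},\dots,n_{i,k}}\in\omega^k$, for $i<\lambda$, such that:
    \begin{itemize}
        \item $\tau_0$ is initial, and $\zeta_i=\{r\mid n_{i,r}=0\}$ for all $i$;
        \item if $i+1<\lambda$, then $\tau_{i+1}$ follows $\tau_i$ and $n_{i+1,r}=n_{i,r}+\delta_{i,r}$ for all $r$.
    \end{itemize}
    If $q_i$ is an output state, $i$ is an \emph{output time}, and the pair $\tup{n_{i,1},n_{i,2}}$ is \emph{printed}.
    The computation is \emph{well-founded} if there is a map $\rho$ from $\omega$ to the ordinals such that $\rho(m)<\rho(n)$ whenever $\tup{m,n}$ is printed.
\end{definition}

Deterministic machines of this kind compute all partial recursive functions, and their halting problem is $\Sigma^0_1$-complete \citep{Minsky1967}.

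\begin{lemma}\label{lem:machine}
    The set of machines that have an infinite well-founded computation is $\Sigma^1_2$-hard.
\end{lemma}

\begin{proof}
    Let $S\subseteq\omega$ be $\Sigma^1_2$.
    By Kleene's normal form \citep[see][Ch.~16]{Rogers1967}, there is a recursive relation $C$ such that
    \[
        e\in S\quad\Leftrightarrow\quad\exists X\in2^\omega\ \forall Y\in\omega^\omega\ \exists n\ \neg C(e,X{\restriction}n,Y{\restriction}n).
    \]
    Let $\mathcal{T}_{e,X}$ be the tree of all $\sigma\in\omega^{<\omega}$ such that $C(e,X{\restriction}n,\sigma{\restriction}n)$ holds for every $n$ up to and including the length of $\sigma$.
    Then $e\in S$ iff, for some $X$, this tree has no infinite branch.

    From $e$ we compute a machine that works in stages.
    At stage $s$ it guesses a bit $X(s)$ and stores it.
    It then runs deterministically through the nonempty $\sigma$ whose length and code are at most $s$.
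    For each one that lies in $\mathcal{T}_{e,X}$, it prints the pair consisting of the code of $\sigma$ and the code of the parent of $\sigma$.
    Every stage terminates, so the infinite computations correspond to the sequences $X\in2^\omega$.
    The computation for $X$ prints exactly the child--parent relation of $\mathcal{T}_{e,X}$.
    It is therefore well-founded iff that tree has no infinite branch.
\end{proof}

\subsection{Describing computations}

The idea is to regard an individual as the set of worlds at which it is $F$.
We can then say that two individuals overlap, that one is included in another, and that one begins before another.
Define:
\begin{align*}
    x\circ y &\ :=\ \pos(F(x)\wedge F(y)) &
    x\lhd y &\ :=\ (F(x)\vee F(y))\would\neg F(y)\\
    x\sqsubseteq y &\ :=\ \nec(F(x)\then F(y)) &
    x\equiv y &\ :=\ \neg(x\lhd y)\wedge\neg(y\lhd x)
\end{align*}
Our first axiom is:
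\begin{enumerate}[label=(Ax\arabic*),start=0,leftmargin=4em]
    \item $\forall x\pos F(x)\ \wedge\ \forall x\forall y\bigl(x\lhd y\vee((F(x)\vee F(y))\would F(y))\bigr)$\label{ax:base}
\end{enumerate}
Given a world $w$ of a preferential model, fix an order ${\prec}\in J_w$ as in Lemma~\ref{lem:rep}.
For $a\in d(w)$, let $X_a=\{v\in R_f(w)\mid a\in I(F,v)\}$.
If $X_a$ is nonempty, its $\prec$-least member is the \emph{rank} of $a$, written $|a|$.

\begin{lemma}\label{lem:meaning}
    If \ref{ax:base} is true at $w$, then every $a\in d(w)$ has a rank, and for $a,b\in d(w)$ the following hold at $w$:
    \begin{align*}
        a\circ b &\ \Leftrightarrow\ X_a\cap X_b\neq\varnothing &
        a\lhd b &\ \Leftrightarrow\ |a|\prec|b|\\
        a\sqsubseteq b &\ \Leftrightarrow\ X_a\subseteq X_b &
        a\equiv b &\ \Leftrightarrow\ |a|=|b|
    \end{align*}
    If Uniqueness holds and every $a\in d(w)$ has a rank, then \ref{ax:base} is true at $w$.
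\end{lemma}

\begin{proof}
    By Success and Lemma~\ref{lem:basic}(d), $\pos$ and $\nec$ quantify over $R_f(w)$.
    This gives the existence of ranks and the left column.
    Next, the world $v=\min_\prec(X_a\cup X_b)$ belongs to $f([F(a)\vee F(b)],w)$, and $v\notin X_b$ iff $|a|\prec|b|$.
    If $a\lhd b$ is true, then $v\notin X_b$.
    If it is false, then $v\in X_b$ by \ref{ax:base}.
    This gives the right column.
    For the last claim, Uniqueness makes $v$ the only selected world, so one of the two disjuncts in \ref{ax:base} is true.
\end{proof}

Now fix a machine $\Mach$.
We will need finitely many \emph{roles} for individuals to play:
\begin{center}
\begin{tabular}{lll}
    $T_{\tau,c}$ & steps & ($\tau$ a transition, $c\in(\mathbb{Z}/3)^k$)\\
    $N$ & numerals & \\
    $H_{r,b}$ & holders & ($r$ a register, $b\in\mathbb{Z}/3$)\\
    $V_r$ & separators & ($r$ a register)\\
    $K$ & keys & \\
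    $O_1,O_2$ & outputs & \\
    $E$ & witnesses &
\end{tabular}
\end{center}
A register has the value $n$ at a step if the step is included in a holder for that register with the rank of the $n$th numeral.
Separators keep the value from jumping, and the indices modulo $3$ fix the direction in which it moves.
Keys assign ordinals to numbers.
Outputs and witnesses force these ordinals to respect the printed pairs.

The roles must be expressed using $F$ alone.
List them as $L_0,\dots,L_{\ell-1}$, with those in earlier rows coming first, and define:
\begin{align*}
    \Up_0(x) &\ :=\ F(x)\then F(x)\\
    \Up_{j+1}(x) &\ :=\ \exists y(x\lhd y\wedge\Up_j(y))\\
    G_j(x) &\ :=\ \exists y(\Up_j(y)\wedge\neg\Up_{j+1}(y)\wedge x\lhd y\wedge x\circ y)\\
    L_j(x) &\ :=\ G_j(x)\wedge\textstyle\bigwedge_{j<i<\ell}\neg G_i(x)
\end{align*}
Here and below, a formula is applied to $y$ by interchanging $x$ and $y$ throughout, so no third variable is needed.
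The way in which the roles are defined will matter only in Lemma~\ref{lem:realize}.

Let $H_r(x):=\bigvee_bH_{r,b}(x)$ and $Z(x):=\neg\exists y(N(y)\wedge y\lhd x)$.
For $\tau=\tup{q,\zeta,\delta,q'}$, let $Z_{\tau,r}$ be $Z$ if $r\in\zeta$, and $\neg Z$ otherwise.
Let $\mathit{Next}_{\tau,c}(x)$ be the disjunction of the formulas $T_{\tau',c+\delta}(x)$ for all $\tau'$ that follow $\tau$.
(An empty disjunction is a contradiction.)
The following axioms, taken for all values of their indices, describe the registers:
\begin{enumerate}[label=(Ax\arabic*),itemsep=.5ex,leftmargin=4em]
    \item $\exists x\bigvee\{T_{\tau,\vec0}(x)\mid\tau\text{ initial}\}$\label{ax:start}
    \item $\forall x\bigl(T_{\tau,c}(x)\then\exists y(x\circ y\wedge\mathit{Next}_{\tau,c}(y))\bigr)$\label{ax:next}
    \item $\forall x\bigl(T_{\tau,c}(x)\then\exists y(H_{r,c_r}(y)\wedge x\sqsubseteq y\wedge Z_{\tau,r}(y))\bigr)$\label{ax:hold}
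    \item $\forall x\bigl(H_r(x)\then\exists y(N(y)\wedge x\equiv y)\bigr)$\label{ax:num}
    \item $\forall x\bigl(N(x)\then\exists y(V_r(y)\wedge x\equiv y)\bigr)$\label{ax:sepex}
    \item $\forall x\forall y\bigl((H_r(x)\wedge V_r(y))\then((x\lhd y\then\neg(x\circ y))\wedge(y\lhd x\then x\sqsubseteq y))\bigr)$\label{ax:sep}
    \item $\forall x\forall y\bigl((H_{r,b}(x)\wedge x\circ y)\then((H_{r,b}(y)\then x\equiv y)\wedge(H_{r,b+1}(y)\then x\lhd y))\bigr)$\label{ax:dir}
\end{enumerate}
The remaining axioms describe the printed pairs.
In them $r\in\{1,2\}$.
\begin{enumerate}[label=(Ax\arabic*),start=8,itemsep=.5ex,leftmargin=4em]
    \item $\forall x\forall y\bigl((N(x)\wedge H_r(y)\wedge x\equiv y)\then x\sqsubseteq y\bigr)$\label{ax:in}
    \item $\forall x\bigl(N(x)\then\exists y(K(y)\wedge x\circ y)\bigr)$\label{ax:key}
    \item $\forall x\bigl(H_r(x)\then\exists y(O_r(y)\wedge x\sqsubseteq y)\bigr)$\label{ax:out}
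    \item $\forall x\forall y\bigl((K(x)\wedge O_r(y)\wedge x\circ y)\then x\equiv y\bigr)$\label{ax:match}
    \item $\forall x\bigl(T_{\tau,c}(x)\then\exists y(E(y)\wedge x\circ y)\bigr)$, if the source of $\tau$ is an output state\label{ax:wit}
    \item $\forall x\forall y\bigl((E(x)\wedge x\circ y)\then((O_1(y)\then y\lhd x)\wedge(O_2(y)\then x\lhd y))\bigr)$\label{ax:comp}
\end{enumerate}
Let $\Ax_\Mach$ be the conjunction of \ref{ax:base}--\ref{ax:comp}, and let $\Ax^-_\Mach$ be the same conjunction without \ref{ax:next}.
Both belong to $\mathcal{L}_0$ and are computable from $\Mach$.

A \emph{trace} at $w$ is a nonempty finite or infinite sequence of individuals $t_i\in d(w)$, together with $\tau_i$ and $c_i$ such that $T_{\tau_i,c_i}(t_i)$ holds at $w$.
We require that $\tau_0$ be initial and, for consecutive indices, that $t_i\circ t_{i+1}$ hold, $\tau_{i+1}$ follow $\tau_i$, and $c_{i+1}=c_i+\delta_i$ modulo $3$.

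\begin{lemma}\label{lem:extract}
    Let $\Ax^-_\Mach$ be true at a world $w$ of a preferential model.
    Then the transitions $\tau_i$ of any trace at $w$ are those of a well-founded computation of $\Mach$.
\end{lemma}

\begin{proof}
    We use Lemma~\ref{lem:meaning} throughout.
    Enumerate the ranks of the numerals (the members of $d(w)$ satisfying $N$) in increasing order as $\nu_0\prec\nu_1\prec\cdots$, continuing into the transfinite if necessary.
    For each $i$ and $r$, use \ref{ax:hold} to choose $h_{i,r}$ satisfying $H_{r,c_{i,r}}$ and $Z_{\tau_i,r}$, with $t_i\sqsubseteq h_{i,r}$.
    By \ref{ax:num}, $|h_{i,r}|=\nu_{n_{i,r}}$ for some ordinal $n_{i,r}$.
    By the definition of $Z$, we have $n_{i,r}=0$ iff $r\in\zeta_i$.
    In particular, $n_{0,r}=0$.

    First, observe that if $a$ and $b$ satisfy $H_r$ and overlap, then no $\nu_\xi$ satisfies $|a|\prec\nu_\xi\prec|b|$.
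    For otherwise \ref{ax:sepex} gives an $s$ of rank $\nu_\xi$ satisfying $V_r$.
    Then \ref{ax:sep} gives $X_a\cap X_s=\varnothing$ and $X_b\subseteq X_s$, a contradiction.

    Now $h_{i,r}$ and $h_{i+1,r}$ overlap, since $t_i$ and $t_{i+1}$ do.
    By \ref{ax:dir}, $n_{i+1,r}$ is equal to, greater than, or less than $n_{i,r}$ according as $\delta_{i,r}$ is $0$, $1$, or $-1$.
    By the observation, no ordinal lies strictly between the two.
    It follows by induction that every $n_{i,r}$ is finite and that $n_{i+1,r}=n_{i,r}+\delta_{i,r}$.
    So we have a computation.

    Finally, we define $\rho$.
    For each $n<\omega$ such that $\nu_n$ exists, choose a numeral $p_n$ of rank $\nu_n$ and, by \ref{ax:key}, a key $\kappa_n$ overlapping $p_n$.
    Let $\rho(n)$ be the position of $|\kappa_n|$ in $\prec$.
    For any other $n$, let $\rho(n)=0$.

    Let $i$ be an output time.
    For $r\in\{1,2\}$, use \ref{ax:out} to choose $o_r$ satisfying $O_r$ with $h_{i,r}\sqsubseteq o_r$.
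    By \ref{ax:in}, $p_{n_{i,r}}\sqsubseteq h_{i,r}$.
    So $o_r$ overlaps $\kappa_{n_{i,r}}$, and the two have the same rank by \ref{ax:match}.
    By \ref{ax:wit}, some witness $e$ overlaps $t_i$, and hence overlaps both $o_1$ and $o_2$.
    By \ref{ax:comp}, $|o_1|\prec|e|\prec|o_2|$.
    Thus $\rho(n_{i,1})<\rho(n_{i,2})$.
\end{proof}

For the converse, we show that a well-founded computation can be reproduced at any world with enough room.

\begin{lemma}\label{lem:realize}
    Let a well-founded computation of $\Mach$ of length $\lambda$ be given.
    There are a countable well-order $B$ and a countable set $A$, both finite if $\lambda$ is, with the following property.
    Let $w$ be a world of a weakly Stalnakerian frame such that $B$ embeds in $\tup{R_f(w),\prec}$ and $d(w)$ has at least as many members as $A$.
    Then some model on that frame makes $\Ax^-_\Mach$ true at $w$.
    If $\lambda=\omega$, it makes $\Ax_\Mach$ true at $w$.
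\end{lemma}

\begin{proof}
    Let $\rho$ witness well-foundedness.
    The indices $i$, $m$, and $n$ range over numbers below $\lambda$; note that $n_{i,r}\leq i$.
    The set $A$ consists of the objects in the table below.
    Those in the last row are \emph{markers}, and the others are \emph{ordinary}.
    The order $B$ consists of five consecutive blocks:
    \begin{enumerate}[label=(\roman*)]
        \item points $\alpha_\xi$ and $\beta_\xi$ for $\xi\in\{\rho(n)\mid n<\lambda\}$, with $\alpha_\xi\prec\beta_\xi\prec\alpha_\eta$ when $\xi<\eta$;
        \item points $\nu_n$, in increasing order of $n$;
        \item points $u_0\prec u_1\prec\cdots$ if $\lambda=\omega$, and points $u_\lambda\prec\dots\prec u_0$ if $\lambda$ is finite;
        \item points $z_{\ell-1}\prec\dots\prec z_0$;
        \item a point $\pi(a)$ for each ordinary $a$, in any well-order.
    \end{enumerate}
    Each $a\in A$ receives a set $Y(a)\subseteq B$.
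    In the row for $a$, we write $\pi$ for $\pi(a)$.
    \begin{center}
    \small
    \renewcommand{\arraystretch}{1.25}
    \begin{tabular}{llll}
        \hline
        Object $a$ & Intended role & $Y(a)$ & $\min Y(a)$\\
        \hline
        $t_i$ & $T_{\tau_i,c_i}$ & $\{u_i,u_{i+1},\pi\}$ & $\min\{u_i,u_{i+1}\}$\\
        $p_n$ & $N$ & $\{\nu_n,\pi\}$ & $\nu_n$\\
        $h_{r,n}$ & $H_{r,\,n\bmod3}$ & $\{\pi\}\cup Y(p_n)\cup\bigcup\{Y(t_i)\mid n_{i,r}=n\}$ & $\nu_n$\\
        $s_{r,n}$ & $V_r$ & $\{\nu_n,\pi\}\cup\bigcup\{Y(h_{r,m})\mid m>n\}$ & $\nu_n$\\
        $\kappa_n$ & $K$ & $\{\alpha_{\rho(n)},\nu_n,\pi\}$ & $\alpha_{\rho(n)}$\\
        $o_{r,n}$ & $O_r$ & $\{\alpha_{\rho(n)},\pi\}\cup Y(h_{r,n})$ & $\alpha_{\rho(n)}$\\
        $e_i$ & $E$ & $\{\beta_{\rho(n_{i,1})},\pi(t_i),\pi\}$ & $\beta_{\rho(n_{i,1})}$\\
        $\mu_j$ & none & $\{z_j\}\cup\{\pi(a')\mid a'\text{ has intended role }L_j\}$ & $z_j$\\
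        \hline
    \end{tabular}
    \end{center}
    Here $c_{i,r}=n_{i,r}\bmod3$.
    The objects $o_{r,n}$ exist for $r\in\{1,2\}$, the objects $e_i$ for output times $i$, and the markers $\mu_j$ for $j<\ell$.

    Identify $B$ with a subset of $R_f(w)$ by means of the embedding.
    Take a surjection $\sigma\colon d(w)\to A$, and let $I(F,v)=\{a\in d(w)\mid v\in Y(\sigma(a))\}$.
    Then $X_a=Y(\sigma(a))$, so \ref{ax:base} is true at $w$ and Lemma~\ref{lem:meaning} applies.
    Individuals with the same image under $\sigma$ satisfy the same formulas, so we may argue as though $d(w)$ were $A$.

    First, each object satisfies just its intended role.
    The formula $\Up_j(a)$ says that at least $j$ distinct ranks lie above $|a|$.
    The top $\ell$ ranks belong to the markers alone.
    So for $j<\ell$, the only object satisfying $\Up_j\wedge\neg\Up_{j+1}$ is $\mu_j$.
    Distinct markers do not overlap, so no marker satisfies any $G_j$, and markers have no role.
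    An ordinary object $a$ satisfies $G_j$ iff $Y(a)$ contains $\pi(a')$ for some $a'$ with intended role $L_j$.
    Now $Y(a)$ contains $\pi(a)$, and it contains $\pi(a')$ for $a'\neq a$ only if $a'$ is in an earlier row.
    Hence the greatest $j$ such that $G_j(a)$ holds is the index of the intended role of $a$, as required.

    Next, the existential axioms.
    \ref{ax:start} is witnessed by $t_0$.
    If $\lambda=\omega$, \ref{ax:next} is witnessed for $t_i$ by $t_{i+1}$.
    \ref{ax:hold} is witnessed for $t_i$ by $h_{r,n_{i,r}}$, since $Z(h_{r,n})$ holds iff $n=0$.
    The witnesses for \ref{ax:num}, \ref{ax:sepex}, \ref{ax:key}, \ref{ax:out}, and \ref{ax:wit} are $p_n$, $s_{r,n}$, $\kappa_n$, $o_{r,n}$, and $e_i$, respectively.

    Finally, the universal axioms.
    For $m\neq n$, the objects $h_{r,m}$ and $h_{r,n}$ can share only points $u_{i+1}$ common to consecutive steps $t_i$ and $t_{i+1}$.
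    So they overlap only if $m$ and $n$ differ by $1$.
    This gives \ref{ax:dir}.
    It also shows that $h_{r,m}$ is disjoint from $s_{r,n}$ when $m<n$.
    Since $h_{r,m}$ is included in $s_{r,n}$ when $m>n$, we have \ref{ax:sep}.
    \ref{ax:in} holds because $Y(p_n)\subseteq Y(h_{r,n})$.
    If $\kappa_n$ overlaps $o_{r,m}$, they share $\alpha_{\rho(n)}$ or $\nu_n$.
    In either case $\rho(m)=\rho(n)$, which gives \ref{ax:match}.
    If $e_i$ overlaps $o_{r,n}$, they share $\pi(t_i)$, so $n=n_{i,r}$.
    Since $\rho(n_{i,1})<\rho(n_{i,2})$, we have $\alpha_{\rho(n_{i,1})}\prec\beta_{\rho(n_{i,1})}\prec\alpha_{\rho(n_{i,2})}$, which gives \ref{ax:comp}.
\end{proof}

\subsection{The main theorem}

Call a class of frames \emph{rich} if, for every countable ordinal $\xi$, it contains a weakly Stalnakerian frame with a world $w$ such that $d(w)$ is infinite and $R_f(w)$ has order type at least $\xi$.

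\begin{theorem}\label{thm:main}
    If $\mathcal{C}$ is a rich class of preferential frames, then $\Log(\mathcal{C})\cap\mathcal{L}_0$ is $\Pi^1_2$-hard.
    If $\mathcal{C}$ is standard, then $\Log(\mathcal{C})$ and $\Log(\mathcal{C})\cap\mathcal{L}_0$ are both $\Pi^1_2$-complete.
    In particular, this holds for $\St$ and $\WS$, with variable or with constant domains.
\end{theorem}

\begin{proof}
    Suppose $\Ax_\Mach$ is true at a world of a model on a frame in $\mathcal{C}$.
    Then \ref{ax:start} and \ref{ax:next} yield an infinite trace, so $\Mach$ has an infinite well-founded computation by Lemma~\ref{lem:extract}.
    Conversely, if $\Mach$ has such a computation, then richness and Lemma~\ref{lem:realize} make $\Ax_\Mach$ true at a world of a model on a frame in $\mathcal{C}$.
    So $\neg\Ax_\Mach\in\Log(\mathcal{C})$ iff $\Mach$ has no infinite well-founded computation.
    The first claim now follows from Lemma~\ref{lem:machine}.

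    For the second, by Lemma~\ref{lem:upper} we need only see that standard classes are rich.
    Given $\xi$, let $W=\xi+1$, $R=W\times W$, and $d(w)=D=\omega$.
    Generate $f$ at $w$ by the order that puts $w$ first and the other ordinals in their usual order.
    This frame belongs to every standard class, and the order at $0$ has type $\xi+1$.
\end{proof}

By an \emph{effective $\omega$-system} we mean a recursively enumerable set of inferences, each given by a conclusion and an index for a recursively enumerable (possibly empty or infinite) set of premises.

\begin{corollary}\label{cor:omega}
    No effective $\omega$-system that is sound for $\Log(\St)$ proves every sentence of $\Log(\St)\cap\mathcal{L}_0$.
\end{corollary}

\begin{proof}
    A formula is a theorem iff it belongs to every set closed under the inferences.
    This condition is $\Pi^1_1$, and no $\Pi^1_1$ set is $\Pi^1_2$-hard.
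\end{proof}

\begin{remark}\label{rem:lewis}
    Suppose that $f(P,w)$ is the set of minimal members of $P\cap R(w)$ under a well-founded total preorder with $w$ strictly first.
    This is the semantics of \citet{Lewis1973} with the Limit Assumption imposed on all propositions.
    Such frames are preferential and include the Stalnakerian ones, so Theorem~\ref{thm:main} gives $\Pi^1_2$-hardness.
    The proof of Lemma~\ref{lem:upper}, with the preorders in place of the orders $\prec_{w,j}$, gives the matching upper bound.
    The same holds for well-founded partial orders.
    Note also that the translation in Lemma~\ref{lem:upper} extends to identity and existence predicates, so adding them leaves the logic $\Pi^1_2$-complete.
\end{remark}

One might hope to recover a recursive axiomatization by passing to a class of frames that is not rich.
The finite case of Lemma~\ref{lem:realize} closes off this route as well, unless the class obeys a finite bound.

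\begin{theorem}\label{thm:unbounded}
    Let $\mathcal{C}\subseteq\WS$.
    Suppose that for every $n<\omega$, some frame in $\mathcal{C}$ has a world $w$ such that $R_f(w)$ and $d(w)$ each have at least $n$ members.
    Then $\Log(\mathcal{C})\cap\mathcal{L}_0$ is $\Pi^0_1$-hard.
    Hence $\Log(\mathcal{C})$ is not recursively axiomatizable.
\end{theorem}

\begin{proof}
    Let $\Mach$ have a distinguished halting state and no output states.
    Say that $\Mach$ \emph{halts} if some finite computation ends with a transition whose target is the halting state.
    Let $\Ax'_\Mach$ be the conjunction of $\Ax^-_\Mach$ with all the sentences
    \[
        \forall x\bigl(T_{\tau,c}(x)\then\exists y(y\lhd x\wedge x\circ y\wedge\mathit{Next}_{\tau,c}(y))\bigr)
    \]
    in which the target of $\tau$ is not the halting state.

    Suppose $\Ax'_\Mach$ is true at a world of a model on a frame in $\mathcal{C}$.
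    We can start a trace by \ref{ax:start} and extend it, with strictly decreasing ranks, as long as the last target is not the halting state.
    This cannot go on forever, so $\Mach$ halts by Lemma~\ref{lem:extract}.

    Conversely, suppose $\Mach$ halts.
    Apply Lemma~\ref{lem:realize} to a halting computation.
    Since $A$ and $B$ are finite, some frame in $\mathcal{C}$ has a suitable world.
    The new sentences are true there, because $|t_{i+1}|=u_{i+2}\prec u_{i+1}=|t_i|$ whenever $i+1<\lambda$.
    So $\neg\Ax'_\Mach\in\Log(\mathcal{C})$ iff $\Mach$ does not halt.
\end{proof}

\section{Axiomatizable Fragments}
\label{sec:frag}

A formula is \emph{monodic} if each of its subformulas of the form $\psi\would\chi$ has at most one free variable.
There is no restriction on its predicates or on its total number of variables.
We show that a satisfiable monodic formula needs only boundedly many worlds.

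Fix a monodic formula $\phi$ with $n$ conditional subformulas, nested to depth $m$, and fix a weakly Stalnakerian model $\mathcal{M}$.
Let $\Sigma$ consist of these conditionals together with their antecedents and consequents.
For $\psi\in\Sigma$, write $v\Vdash\psi[a]$ if $\psi$ is true at $v$ when every variable is assigned the value $a\in D$.
The \emph{type} of $\tup{v,a}$ is $\{\psi\in\Sigma\mid v\Vdash\psi[a]\}$.
There are at most $8^n$ types.

Given a list of worlds $v_0,\dots,v_k$, call a tuple $\tup{a_0,\dots,a_k}\in D^{k+1}$ \emph{faithful} if, for every conditional subformula $\psi\would\chi$ of $\phi$, the following are equivalent:
\begin{itemize}
    \item $v_0\Vdash(\psi\would\chi)[a_0]$;
    \item either no $j$ has $v_j\Vdash\psi[a_j]$, or the least such $j$ has $v_j\Vdash\chi[a_j]$.
\end{itemize}

\begin{lemma}\label{lem:list}
    For each world $w$ there is a list $w=v_0,v_1,\dots,v_k$, with at most $2(n+1)8^n$ entries, such that for all $i\leq k$ and $a\in D$, some faithful tuple has $a_i=a$.
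\end{lemma}

\begin{proof}
    Let $\prec$ be the well-order of $R_f(w)$ given by Lemma~\ref{lem:rep}.
    Its least member is $w$.
    For each type $t$ that occurs in $R_f(w)\times D$, let $u_t$ be the least world at which it occurs, and choose $b_t$ such that $\tup{u_t,b_t}$ has type $t$.
    Collect the worlds $u_t$ and, for each $t$ and each antecedent $\psi$, the least $v\in R_f(w)$ with $v\Vdash\psi[b_t]$, if there is one.
    This gives at most $(n+1)8^n$ worlds, among them $w$.
    List them in increasing order, writing $w$ once and every other world twice in succession.
    By construction, each constant tuple $\tup{b_t,\dots,b_t}$ is faithful.

    Whether a tuple is faithful depends only on the types of the pairs $\tup{v_j,a_j}$, taken in order of first occurrence.
    Given $i$ and $a$, let $t$ be the type of $\tup{v_i,a}$, and replace entry $i$ of $\tup{b_t,\dots,b_t}$ by $a$.
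    If $v_i=u_t$, no type changes.
    Otherwise $u_t\prec v_i$, so $v_i\neq w$.
    In that case the new type at position $i$ has already occurred at $u_t$, and the old one survives at the adjacent copy of $v_i$.
    Either way, the order of first occurrences is unchanged, so the new tuple is faithful.
\end{proof}

\begin{lemma}\label{lem:finite}
    If $\phi$ is true at some world of $\mathcal{M}$ under some assignment, then the same holds in a Stalnakerian model $\mathcal{M}'$ with at most $(2(n+1)8^n)^m$ worlds.
    If $\mathcal{M}$ has constant domains, so does $\mathcal{M}'$.
\end{lemma}

\begin{proof}
    The worlds of $\mathcal{M}'$ are the nodes of a tree, each node $s$ being labeled by a world $\hat s$ of $\mathcal{M}$.
    The root has depth $0$ and is labeled by the world at which $\phi$ is true.
    If $s$ has depth less than $m$, take the list $v_0,\dots,v_k$ for $\hat s$ from Lemma~\ref{lem:list}, and give $s$ children $s_1,\dots,s_k$ with labels $v_1,\dots,v_k$.
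    Put $s_0=s$, and call $\tup{s_0,\dots,s_k}$ the \emph{family} of $s$.
    Let $R'(s)$ consist of its members, and generate $f'$ at $s$ by the order in which they are listed.
    If $s$ has depth $m$, let $R'(s)=\{s\}$, with its unique order.
    By Lemma~\ref{lem:rep}, all five of Stalnaker's constraints hold.
    The tree has the stated size.

    A \emph{thread} is a map $\theta$ from nodes to $D$ that sends every family to a faithful tuple.
    We claim that for every node $s$ and every $a\in D$, some thread has $\theta(s)=a$.
    Put $\theta(s)=a$.
    Define $\theta$ on the families of the proper ancestors of $s$, working from the parent of $s$ to the root, and then on the other families in order of increasing depth.
    When a family is reached, exactly one of its members has a value, so Lemma~\ref{lem:list} supplies the rest.

    Let $D'$ be the set of threads, and put
    \begin{align*}
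        d'(s)&=\{\theta\mid\theta(s)\in d(\hat s)\},\\
        I'(P,s)&=\{\tup{\theta_1,\dots,\theta_p}\mid\tup{\theta_1(s),\dots,\theta_p(s)}\in I(P,\hat s)\}.
    \end{align*}
    Constancy of domains is preserved.
    For an assignment $g$ into $D'$, let $g_s(x)=g(x)(s)$.
    We show by induction on subformulas $\psi$ of $\phi$ that
    \[
        \mathcal{M}',s,g\Vdash\psi\quad\Leftrightarrow\quad\mathcal{M},\hat s,g_s\Vdash\psi
    \]
    whenever the depth of $s$ plus the nesting depth of $\psi$ is at most $m$.
    Atoms and truth functions are immediate.
    The quantifier case holds because, by the claim, $\theta\mapsto\theta(s)$ maps $d'(s)$ onto $d(\hat s)$.
    For a conditional, let $\theta$ be the value of its free variable, or any thread if it has none.
    The induction hypothesis applies to its antecedent and consequent at every member of the family of $s$.
    The desired equivalence is then just the faithfulness of $\tup{\theta(s_0),\dots,\theta(s_k)}$.

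    Finally, by the claim, every assignment into $D$ has the form $g_s$ with $s$ the root.
    So $\phi$ is true at the root under some assignment.
\end{proof}

As usual, a recursively enumerable set of formulas counts as recursively axiomatizable.

\begin{theorem}\label{thm:monodic}
    The set of monodic formulas in $\Log(\St)$ is recursively axiomatizable.
    Its restrictions to formulas with at most two variables, and to formulas whose predicates are at most monadic, are decidable.
    In particular, the one-variable fragment of $\Log(\St)$ is decidable.
    The same holds for $\WS$ and for constant domains.
\end{theorem}

\begin{proof}
    Fix a finite set $W$ and, for each $v\in W$, a list $v=v_0,\dots,v_k$ of distinct members of $W$.
    These data determine $R$ and a Stalnakerian $f$, and every Stalnakerian $f$ on $W$ arises in this way.
    Introduce a copy $P_v$ of each predicate $P$ and a monadic predicate $\mathit{Ex}_v$, for each $v\in W$.
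    Define classical formulas $\psi^v$ by commuting with $\neg$ and $\then$ and setting
    \begin{align*}
        (P(\vec x))^v&=P_v(\vec x),\qquad(\forall x\psi)^v=\forall x(\mathit{Ex}_v(x)\then\psi^v),\\
        (\psi\would\chi)^v&=\bigwedge_{i\leq k}\Bigl(\bigl(\psi^{v_i}\wedge\bigwedge_{j<i}\neg\psi^{v_j}\bigr)\then\chi^{v_i}\Bigr).
    \end{align*}
    For constant domains, omit $\mathit{Ex}_v$.
    Classical structures for this language correspond exactly to the models with the given $W$, $R$, and $f$, and $\psi^v$ expresses the truth of $\psi$ at $v$.

    By Lemma~\ref{lem:finite} applied to $\neg\phi$, a monodic $\phi$ is valid iff $\phi^v$ is classically valid for every choice of such data within the bound and every $v$.
    Up to isomorphism there are finitely many choices, and they can be computed from $\phi$.
    The translation adds no variables and preserves the property of having only predicates that are at most monadic.
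    Classical validity is recursively enumerable, and it is decidable for two-variable formulas and for monadic formulas \citep[see][]{BGG1997}.
\end{proof}

\begin{corollary}\label{cor:fragments}
    Fix a nonempty recursive set of predicates, a number of variables $p$ with $1\leq p\leq\omega$, and a bound $m\leq\omega$ on the nesting depth of conditionals.
    The corresponding fragment of $\Log(\St)$ is $\Pi^1_2$-complete if some predicate has positive arity, $p\geq2$, and $m\geq1$.
    Otherwise it is recursively axiomatizable.
\end{corollary}

\begin{proof}
    In the first case, apply Theorem~\ref{thm:main}, replacing $F(x)$ by $P(x,\dots,x)$ if necessary.
    In the remaining cases, every formula of the fragment is monodic.
\end{proof}

\section{Dropping Constraints}
\label{sec:drop}

For a subset $\Gamma$ of constraints 1--5 in Definition~\ref{def:constraints}, let $\mathcal{C}_\Gamma$ be the class of frames satisfying $\Gamma$.
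Call $\Gamma$ \emph{weak} if it omits at least one of Success, Uniformity, and Uniqueness.
When $\Gamma$ is weak, it makes no difference whether selection functions are defined on all propositions or only on some.

\begin{lemma}\label{lem:extend}
    Let $\Gamma$ be weak, let $R\subseteq W\times W$, and let $W\in\mathcal{A}\subseteq\mathcal{P}(W)$.
    Suppose that $f\colon\mathcal{A}\times W\to\mathcal{P}(W)$ satisfies $f(P,w)\subseteq R(w)$ and the constraints in $\Gamma$ for all $P,Q\in\mathcal{A}$.
    Then $f$ extends to a function $f'$ on $\mathcal{P}(W)\times W$ satisfying the same conditions for all $P,Q\subseteq W$.
\end{lemma}

\begin{proof}
    We treat each $w$ separately.
    Note that if Weak Centering is in $\Gamma$, then $w\in f(W)\subseteq R(w)$.

    \emph{Case 1: Success is not in $\Gamma$.}
    Put $f'(X)=f(W)$ for $X\notin\mathcal{A}$.
    Weak Centering, LA, and Uniqueness, when present, pass from $W$ to $X$.
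    Suppose Uniformity is in $\Gamma$, and let $X\notin\mathcal{A}$ and $f'(X)\subseteq Y$.
    If $Y\notin\mathcal{A}$, then $f'(Y)=f'(X)$ by definition.
    If $Y\in\mathcal{A}$, then $f(W)\subseteq Y$ and $f(Y)\subseteq W$, so again $f'(Y)=f(W)=f'(X)$.

    \emph{Case 2: Uniformity is not in $\Gamma$.}
    For $X\notin\mathcal{A}$, let $f'(X)$ be empty if $X\cap R(w)$ is.
    Otherwise let it be a singleton subset of $X\cap R(w)$, choosing $\{w\}$ when possible.
    Each constraint in $\Gamma$ concerns one proposition at a time and holds for $X$.

    \emph{Case 3: Success and Uniformity are in $\Gamma$, but Uniqueness is not.}
    Say that $P\in\mathcal{A}$ \emph{covers} $X$ if $f(P)\subseteq X\cap R(w)\subseteq P$.
    Put $f'(X)=f(P)$ if $P$ covers $X$, and $f'(X)=X\cap R(w)$ if nothing covers $X$.
    Observe:
    \begin{itemize}
        \item[($*$)] If $P$ covers $X$, $Q$ covers $Y$, $f(P)\subseteq Y$, and $f(Q)\subseteq X$, then $f(P)=f(Q)$.
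    \end{itemize}
    For then $f(P)\subseteq Y\cap R(w)\subseteq Q$ and $f(Q)\subseteq X\cap R(w)\subseteq P$, so Uniformity applies.
    Taking $X=Y$ shows that $f'$ is well defined.
    It extends $f$, since each $P\in\mathcal{A}$ covers itself.
    Success is clear.
    Weak Centering and LA, when present, are clear for uncovered $X$, and for covered $X$ they follow from $X\cap R(w)\subseteq P$.

    For Uniformity, let $f'(X)\subseteq Y$ and $f'(Y)\subseteq X$.
    If both sets are covered, use ($*$).
    If neither is, then $X\cap R(w)=Y\cap R(w)$.
    The mixed case cannot occur: if $P$ covers $X$ and $Y$ is uncovered, then $f(P)\subseteq Y\cap R(w)\subseteq X\cap R(w)\subseteq P$, so $P$ covers $Y$ after all.
\end{proof}

\begin{theorem}\label{thm:constraints}
    If $\Gamma$ contains Success, Uniformity, and Uniqueness, then $\Log(\mathcal{C}_\Gamma)$ is $\Pi^1_2$-complete.
    Otherwise it is $\Sigma^0_1$-complete, and hence recursively axiomatizable.
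    The same holds for constant domains.
\end{theorem}

\begin{proof}
    In the first case $\mathcal{C}_\Gamma$ is standard by Lemma~\ref{lem:basic}(b), so Theorem~\ref{thm:main} applies.

    Let $\Gamma$ be weak.
    We use Henkin's method of general models.
    Take a classical language with sorts for worlds, individuals, and propositions.
    It has relations for $R$, for $d$, for the predicates of $\mathcal{L}$ (with a world argument), for $v\in p$, and for $v\in f(p,w)$.
    Translate each $\psi\in\mathcal{L}$ into $\psi^\dagger(w)$ in the usual way, taking $(\psi\would\chi)^\dagger(w)$ to be
    \[
        \exists p\,\bigl(\forall v(v\in p\leftrightarrow\psi^\dagger(v))\wedge\forall v(v\in f(p,w)\then\chi^\dagger(v))\bigr).
    \]
    Let $\mathsf{T}_\Gamma$ be the recursive theory consisting of:
    \begin{itemize}
        \item extensionality for propositions;
        \item the universal closure of $\exists p\forall v(v\in p\leftrightarrow\psi^\dagger(v))$, for each $\psi\in\mathcal{L}$;
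        \item the condition $f(p,w)\subseteq R(w)$ and the constraints in $\Gamma$, stated for the sort of propositions;
        \item constancy of domains, if desired.
    \end{itemize}

    Each model on a frame in $\mathcal{C}_\Gamma$ gives a model of $\mathsf{T}_\Gamma$ whose propositions are all the sets of worlds, and in which $\psi^\dagger$ expresses the truth of $\psi$.
    Conversely, in any model of $\mathsf{T}_\Gamma$ the propositions can be identified with a family $\mathcal{A}\subseteq\mathcal{P}(W)$ that contains $W$.
    Lemma~\ref{lem:extend} then gives a model on a frame in $\mathcal{C}_\Gamma$.
    By induction on $\psi$, the formula $\psi^\dagger$ expresses the truth of $\psi$ in this model too.
    In the conditional case, the set defined by the antecedent lies in $\mathcal{A}$, where $f'$ agrees with $f$.
    Thus $\phi\in\Log(\mathcal{C}_\Gamma)$ iff $\mathsf{T}_\Gamma$ proves the universal closure of $\phi^\dagger(w)$, and the logic is recursively enumerable.

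    For hardness, note that a sentence $\phi$ without conditionals is classically valid iff $\exists x(F(x)\then F(x))\then\phi$ belongs to $\Log(\mathcal{C}_\Gamma)$.
\end{proof}

\section{Conclusion}
\label{sec:conc}

The first-order logic of Stalnaker's conditional is $\Pi^1_2$-complete.
In this respect it is as complex as its description in terms of well-orders allows, and the whole of that complexity is present in unnested counterfactual comparisons of two individuals with respect to one property.

The results also indicate which retreats are available to someone who wants a complete proof system.
Effective infinitary rules do not suffice.
Neither does strengthening Stalnaker's constraints, short of a finite bound on worlds or individuals.
Giving up Uniqueness does restore axiomatizability, but only if Or is given up with it: the logic of preferential frames is again $\Pi^1_2$-complete, and so is Lewis's logic with the Limit Assumption.
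On the other hand, one can keep all of Stalnaker's semantics and restrict the language.
Monodic formulas include generalizations such as $\forall x(F(x)\would G(x))$, with arbitrary nesting, and their logic is axiomatizable.

Our positive results proceed by translation into classical logic and do not supply perspicuous axioms.
It would be good to know whether $\mathsf{CQ}$ itself proves every valid monodic formula of $\mathcal{L}$.
Our proof of Lemma~\ref{lem:finite} also depends on the absence of identity, and we have not determined the complexity of the monodic fragment when identity is added.

\end{document}
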